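\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\p}{\partial}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\li}{Li}

\title{The Felder--Willwacher weight via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the weight of the Felder--Willwacher graph is
$\zeta(3)^2/\pi^6$ up to rationals. The proof uses Poisson's formula and
Parseval's identity, and it yields the exact value.
\end{abstract}
\maketitle

\section{Introduction and the main result}
The coefficients of Kontsevich's star product \cite{K} are integrals attached
to graphs. Felder and Willwacher \cite{FW} studied the following problem.

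\begin{question}
\label{q:rat}
Do these integrals, formed with the harmonic propagator, take only rational
values? Is this true at least for Lie graphs?
\end{question}

They showed that the Lie graph in Figure \ref{fig:graph} has weight
$c\,\zeta(3)^2/\pi^6+c'$ with $c,c'\in\mathbb{Q}$ and $c\neq0$. So an
affirmative answer to either part of Question \ref{q:rat} would force
$\zeta(3)^2/\pi^6$ to be rational. We reprove their theorem, with both
constants determined.

\begin{thm}
\label{thm:main}
With the conventions of Section \ref{sec:weight}, the graph in Figure
\ref{fig:graph} has weight
\[
W=\frac{13}{2903040}-\frac{\zeta(3)^2}{256\,\pi^6}.
\]
\end{thm}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85,>=stealth,
  v/.style={circle,fill,inner sep=1.6pt}]
\draw (0,0)--(8,0);
\node[v,label=below:$U$] (U) at (3,0) {};
\node[v,label=below:$V$] (V) at (5,0) {};
\foreach \j in {1,2,3,4}
  \node[v,label=above:$a_{\j}$] (a\j) at (\j,2.4) {};
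\node[v,label=above:$z$] (z) at (5,2.4) {};
\node[v,label=above:$w$] (w) at (6,2.4) {};
\node[v,label=above:$b$] (b) at (7,2.4) {};
\foreach \s/\t in {a1/a2,a2/a3,a3/a4,a4/z,z/w,w/b,
  a1/U,a2/U,a3/U,a4/U,b/U,z/V,w/V,b/V}
  \draw[->] (\s)--(\t);
\end{tikzpicture}
\caption{\label{fig:graph} The Felder--Willwacher graph.}
\end{figure}

The value itself is known from computer calculations. Banks, Panzer and Pym
\cite{BPP} gave an algorithm that evaluates any Kontsevich weight, and the
number above is recorded by Buring and Kiselev \cite[Section 5]{BK}, who
correct a sign in \cite{BPP}. We use neither paper.

Our proof is closest to that of \cite{FW}. From there we take the order of
integration, the disk coordinates with formula \eqref{eq:kappa}, and a
reflection symmetry. The simplification comes from two observations. First,
the edge $(b,U)$ contributes a Poisson kernel. This reduces the integration
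over $b$ to the fundamental theorem of calculus, and it also evaluates the term
that \cite{FW} discards by means of the cyclic invariance theorem of
\cite{FS}. Second, in the remaining term $V$ occurs only through the derivative
of a square, so Parseval's identity removes it in one step. We need neither
Stokes' theorem on configuration spaces nor a vanishing lemma, and the only
fact about Kontsevich integrals that we quote is their absolute convergence.

\section{Preliminaries and definitions}
\subsection{The weight}
\label{sec:weight}
We work in the upper half-plane $\HH$, with its complex orientation, and place
the boundary vertices at $U=0$ and $V=1$. An edge $(p,q)$ carries the
differential of the hyperbolic angle
\[
\phi(p,q)=\frac1{2\pi}\arg\frac{q-p}{q-\bar p}\in\mathbb{R}/\mathbb{Z}.
\]
For $q=U$ and $q=V$ this angle is represented by
\[
x_p=\frac1\pi\arg p,\qquad y_p=\frac1\pi\arg(p-1),
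\]
respectively. The map $p\mapsto(x_p,y_p)$ is an orientation preserving
diffeomorphism from $\HH$ onto the triangle
$T=\{(\alpha,\beta):0<\alpha<\beta<1\}$. Omitting wedge signs, put
\[
\Omega(p,q)=d\phi(p,q)\,dy_p\,dx_q\,dy_q .
\]
With $a_5=z$, the weight of our graph is
\begin{equation}
\label{eq:W}
W=\int_{\HH^7}\Bigl(\prod_{j=1}^4 d\phi(a_j,a_{j+1})\,dx_{a_j}\Bigr)\,
d\phi(z,w)\,dy_z\;\Omega(w,b),
\end{equation}
where the diagonals are left out. Other orderings of the edges, and the
factorials that some authors include, multiply $W$ by a nonzero rational
number. The disk model of \cite{FW} is obtained by applying
$q\mapsto(q-z)/(q-\bar z)$.

The forms $d\phi$ extend smoothly to a compactification of the configuration
space, which is a manifold with corners \cite[Sections 5 and 6.2]{K}. Hence
\eqref{eq:W} and $\int_{\HH^2}\Omega$ converge absolutely, and they still do
after a bounded function is inserted. This justifies every use of Fubini's
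theorem below.

\subsection{Special functions}
Let $\li_n(u)=\sum_{k\geq1}u^k/k^n$ for $|u|<1$, and
$\zeta(s,t)=\sum_{m>n\geq1}m^{-s}n^{-t}$. The Bernoulli polynomials satisfy
$B_0=1$ and, for $n\geq1$, $B_n'=nB_{n-1}$ and $\int_0^1B_n=0$. We use two
classical Fourier series on $(0,1)$:
\begin{gather}
\label{eq:B1}
\beta-\frac12=\frac1\pi\Im\sum_{n\geq1}\frac{e^{-2\pi in\beta}}{n},\\
\label{eq:B4}
B_4(\alpha)=\alpha^2(1-\alpha)^2-\frac1{30}
=-\frac3{\pi^4}\sum_{n\geq1}\frac{\cos2\pi n\alpha}{n^4}.
\end{gather}

\section{The hyperbolic angle and the Poisson kernel}
For a pair of distinct points $p,q\in\HH$ we use the positively oriented
coordinates $(\alpha,\beta,r,\theta)\in T\times(0,1)\times[0,1)$ given by
\[
\alpha=x_p,\qquad \beta=y_p,\qquad
u=re^{2\pi i\theta}=\frac{q-p}{q-\bar p}.
\]
Then $\phi(p,q)=\theta$. We have $(1-u)(q-t)=(p-t)-u(\bar p-t)$ for every $t$.
Dividing by $p-t$ and taking arguments for $t=0$ and $t=1$, we find
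$x_q=\kappa_\alpha(u)$ and $y_q=\kappa_\beta(u)$, where
\begin{equation}
\label{eq:kappa}
\kappa_\beta(u)=\beta+\frac1\pi\Im\bigl(\li_1(u)-\li_1(ue^{-2\pi i\beta})\bigr).
\end{equation}
This function is harmonic in $u$, and its derivative with respect to the
parameter is the Poisson kernel:
\[
P_\alpha(u):=\p_\alpha\kappa_\alpha(u)
=\sum_{n\in\mathbb{Z}}r^{|n|}e^{2\pi in(\theta-\alpha)} .
\]
In $\Omega(p,q)=d\theta\,d\beta\,d\kappa_\alpha\,d\kappa_\beta$, only
$d\kappa_\alpha$ contains $d\alpha$, so $d\kappa_\beta$ must supply $dr$.
Therefore
\begin{equation}
\label{eq:Omega}
\Omega(p,q)=P_\alpha(u)\,\p_r\kappa_\beta(u)\;d\alpha\,d\beta\,dr\,d\theta .
\end{equation}

\section{The strategy}
We remove the vertices in three steps.
\begin{enumerate}
\item Integrating over $a_1,\dots,a_4$ replaces the bracket in \eqref{eq:W} by
$B_4(x_z)/24$. This is known; a direct proof is in Appendix \ref{sec:bern}.
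\item Integrating over $b$ replaces $\Omega(w,b)$ by
$\frac12(1-y_w)\,dx_w\,dy_w$. This is Lemma \ref{lem:b}.
\item We are left with
\begin{equation}
\label{eq:reduced}
W=\frac1{48}\int_{\HH^2}B_4(x_z)\,(1-y_w)\,\Omega(z,w).
\end{equation}
Writing $1-y_w=\frac12-(y_w-\frac12)$ splits this as $W=W_1+W_2$. Lemma
\ref{lem:b} applies once more to $W_1$, and Parseval's identity turns $W_2$
into a multiple of $\zeta(2,4)$.
\end{enumerate}

\section{The main computation}
\subsection{Integration over $b$}
The next formula is obtained by series expansions in \cite[Appendix C]{FW}.

\begin{lemma}
\label{lem:b}
The integral of $\Omega(p,q)$ over $q\in\HH$ is $\frac12(1-y_p)\,dx_p\,dy_p$.
\end{lemma}
\begin{proof}
The function $h=r\p_r\kappa_\beta$ is harmonic in the unit disk. Poisson's
formula, which here can be checked on the monomials $u^n$ and $\bar u^n$, gives
$\int_0^1P_\alpha(u)h(u)\,d\theta=h(r^2e^{2\pi i\alpha})$. Dividing by $r$,
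\[
\int_0^1P_\alpha(u)\,\p_r\kappa_\beta(u)\,d\theta
=\frac12\,\frac{d}{dr}\,\kappa_\beta(r^2e^{2\pi i\alpha}).
\]
As $u$ runs along the radius from $0$ to $e^{2\pi i\alpha}$, the point $q$ runs
from $p$ to $U=0$, so $\kappa_\beta(u)=y_q$ runs from $\beta$ to $1$. The
integral over $r$ is thus $\frac12(1-\beta)$, and \eqref{eq:Omega} gives the
claim.
\end{proof}

\subsection{The first summand}
By Lemma \ref{lem:b} with $(p,q)=(z,w)$,
\begin{equation}
\label{eq:W1}
W_1=\frac1{192}\int_TB_4(\alpha)(1-\beta)\,d\alpha\,d\beta
=\frac1{384}\int_0^1B_4(\alpha)(1-\alpha)^2\,d\alpha=-\frac1{241920},
\end{equation}
since the last integral is $\frac1{105}-\frac1{90}=-\frac1{630}$.

\subsection{The second summand}
By \eqref{eq:Omega} with $(p,q)=(z,w)$,
\[
W_2=-\frac1{96}\int_{T\times[0,1]^2}B_4(\alpha)\,P_\alpha(u)\,
\p_r\bigl[(\kappa_\beta(u)-\tfrac12)^2\bigr]\,d\alpha\,d\beta\,dr\,d\theta .
\]
The reflection $(\alpha,\beta,u)\mapsto(1-\alpha,1-\beta,\bar u)$ fixes
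$B_4(\alpha)$ and $P_\alpha(u)$ and changes the sign of
$\kappa_\beta(u)-\frac12$. So it preserves the integrand, while it exchanges
$T$ with the other half of the unit square. We may therefore integrate over
the whole square and divide by $2$.

The integrals over $\alpha$ and $\beta$ now separate. By \eqref{eq:B4},
\[
\int_0^1B_4(\alpha)P_\alpha(u)\,d\alpha=-\frac3{\pi^4}\Re\li_4(u).
\]
Put $L=\li_1(u)$. By \eqref{eq:B1} and \eqref{eq:kappa}, the Fourier series of
$\kappa_\beta(u)$ in $\beta$ is given by
\[
\pi\bigl(\kappa_\beta(u)-\tfrac12\bigr)
=\Im L+\Im\sum_{n\geq1}\frac{1-u^n}{n}\,e^{-2\pi in\beta},
\]
and Parseval's identity yields
\[
Q(u):=\pi^2\int_0^1\bigl(\kappa_\beta(u)-\tfrac12\bigr)^2d\beta
=(\Im L)^2+\frac12\sum_{n\geq1}\frac{|1-u^n|^2}{n^2}.
\]
Since $\kappa_\beta(u)$ is smooth for $\beta\in[0,1]$ and $|u|<1$, the
derivative $\p_r$ commutes with this integral. Hence
\begin{equation}
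\label{eq:W2}
W_2=\frac1{64\pi^6}\int_0^1\!\!\int_0^1\Re\li_4(u)\,\p_rQ\;d\theta\,dr .
\end{equation}

\subsection{Integration over $w$}
\begin{lemma}
\label{lem:w}
The double integral in \eqref{eq:W2} equals $\frac14\zeta(2,4)$.
\end{lemma}
\begin{proof}
Let $\ell=r\p_rL=u/(1-u)$. Using $2\,\Im L\,\Im\ell=\Re(L\bar\ell-L\ell)$, we
get
\[
r\p_rQ=2\,\Im L\,\Im\ell-\Re L+\sum_{n\geq1}\frac{r^{2n}}n
=\Re\Bigl(L\bar\ell-\frac{L}{1-u}\Bigr)+\sum_{n\geq1}\frac{r^{2n}}n .
\]
The last sum does not depend on $\theta$. Moreover
$L\bar\ell=\sum_{j,k\geq1}u^j\bar u^k/j$ and $L/(1-u)=\sum_{n\geq1}H_nu^n$,
where $H_n=1+\frac12+\dots+\frac1n$. Pairing the coefficients of
$\cos2\pi n\theta$, we obtain for $r<1$
\[
\int_0^1\Re\li_4(u)\;r\p_rQ\,d\theta
=\frac12\sum_{n\geq1}\frac{r^{2n}}{n^4}
\Bigl(\sum_{k\geq1}\frac{r^{2k}}{n+k}+\sum_{k\geq1}\frac{r^{2k}}{k}-H_n\Bigr).
\]
Each of the three series has terms of one sign, so it can be integrated
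termwise against $dr/r$. All three integrals are finite, and their sum is
\[
\frac14\sum_{n\geq1}\frac1{n^4}
\Bigl(\sum_{k\geq1}\frac1{(n+k)^2}+\sum_{k\geq1}\frac1{k(n+k)}-\frac{H_n}n\Bigr).
\]
The last two terms in the bracket cancel, because
$\sum_{k\geq1}\bigl(\frac1k-\frac1{n+k}\bigr)=H_n$.
\end{proof}

\section{Putting everything together}
Lemma \ref{lem:w} gives $W_2=\zeta(2,4)/(256\pi^6)$. By Lemma \ref{lem:sum} in
Appendix \ref{sec:sum},
\[
\zeta(2,4)=\frac{\pi^6}{540}+\frac{\pi^6}{2835}-\zeta(3)^2
=\frac{25\,\pi^6}{11340}-\zeta(3)^2 .
\]
Adding \eqref{eq:W1}, we arrive at
\[
W=-\frac{12}{2903040}+\frac{25}{2903040}-\frac{\zeta(3)^2}{256\,\pi^6},
\]
which proves Theorem \ref{thm:main}. \qed

\appendix

\section{The Bernoulli chain}
\label{sec:bern}
That a chain of wedges produces a Bernoulli polynomial is credited in
\cite[Appendix B]{FW} to Torossian; see also Kathotia \cite[Section 4]{Ka} for
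the resulting Bernoulli numbers. We check it by integrating along rays.

\begin{lemma}
\label{lem:chain}
For every polynomial $G$ and every $q\in\HH$,
\[
\int_{a\in\HH}G'(x_a)\,d\phi(a,q)\,dx_a=G(x_q)-\int_0^1G(s)\,ds .
\]
\end{lemma}
\begin{proof}
Write $a=\rho e^{i\pi s}$, so that the integrand is
$G'(s)\,\p_\rho\phi\;d\rho\,ds$. We have
\[
2\pi\phi(a,q)\equiv\arg(a-q)+\arg(a-\bar q)\pmod{2\pi}.
\]
Fix $s\neq x_q$ and let $\rho$ run from $0$ to $\infty$. The vectors $a-q$ and
$a-\bar q$ start at $-q$ and $-\bar q$, and each turns by less than $\pi$ to
the direction $e^{i\pi s}$. So the first argument changes by $\pi(s-x_q+1)$ if
$s<x_q$ and by $\pi(s-x_q-1)$ if $s>x_q$, while the second changes by
$\pi(s+x_q-1)$. Thus $\int_0^\infty\p_\rho\phi\,d\rho$ is $s$ for $s<x_q$ and
$s-1$ for $s>x_q$. The integral is therefore
$\int_0^1sG'(s)\,ds-\int_{x_q}^1G'(s)\,ds$, and an integration by parts
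finishes the proof.
\end{proof}

In \eqref{eq:W} the point $a_1$ occurs only in $d\phi(a_1,a_2)\,dx_{a_1}$, and
Lemma \ref{lem:chain} with $G=B_1$ replaces this factor by $B_1(x_{a_2})$.
Applying the lemma in the same way to $a_j$ with $G=B_j/j!$, for $j=2,3,4$, we
end with $B_4(x_z)/24$.

\section{A double sum}
\label{sec:sum}
The following evaluation is classical. We use Euler's method of partial
fractions, arranged so that one identity suffices.

\begin{lemma}
\label{lem:sum}
$\zeta(2,4)=\zeta(2)\zeta(4)+\frac13\zeta(6)-\zeta(3)^2$.
\end{lemma}
\begin{proof}
For $j,k\geq1$,
\[
\frac3{j^2k^4}+\frac3{j^4k^2}-\frac4{j^3k^3}
=\frac3{(j+k)^2}\Bigl(\frac1{j^4}+\frac1{k^4}\Bigr)
+\frac2{(j+k)^3}\Bigl(\frac1{j^3}+\frac1{k^3}\Bigr).
\]
Indeed, multiplied by $j^4k^4(j+k)^2$, both sides become
$3j^4+2j^3k-2j^2k^2+2jk^3+3k^4$. Summing over $j$ and $k$ gives
\[
6\zeta(2)\zeta(4)-4\zeta(3)^2=6\zeta(2,4)+4\zeta(3,3).
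\]
Now substitute $2\zeta(3,3)=\sum_{m\neq n}(mn)^{-3}=\zeta(3)^2-\zeta(6)$.
\end{proof}

\end{document}
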